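\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uA}{\mathtt{uA}_\infty}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unital associahedra via heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the heights of the vertices of a tree as coordinates to give a short, self-contained proof of the theorem of Muro and Tonks that the cellular chains of unital associahedra form the operad for homotopy unital $A_\infty$-algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Stasheff's associahedra form a topological operad whose cellular chains govern $A_\infty$-algebras \cite{Sta63}. Boardman and Vogt described them as spaces of planar trees with edge lengths \cite{BV73}. Their construction also applies to the operad of monoids, where the unit produces trees with \emph{corks}, i.e.\ branches which end without an input.

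On the algebraic side, coherent units for $A_\infty$-algebras are due to Fukaya--Oh--Ohta--Ono \cite{FOOO09}. The differential graded (DG) operad $\mathtt O$ encoding them was studied by Lyubashenko \cite{Lyu11} and by Hirsh and Mill\`es \cite{HM12}. Muro and Tonks \cite{MT14} connected the two sides. They divided the spaces of trees with corks, which they named \emph{unital associahedra}, into cells, and proved that the resulting chain operad is $\mathtt O$ over any commutative ring. Cells of this kind also appear in work of Turchin \cite{Tur14}. The proof in \cite{MT14} checks nine gluing relations against grafting, filters by the number of corks, and presents each stage as a push-out along products of associahedra and cubes. It then computes the differential separately on two kinds of faces, taking the polytope structure of associahedra and their signed boundary formula from the literature.

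In this paper we prove the same theorem, for the same spaces, cells and signs, from one observation. A tree with edge lengths is determined by the heights of its corks and branch points, and these heights are subject only to linear inequalities. Each generating cell is therefore a star-shaped neighbourhood of the apex in a convex cone (Proposition~\ref{disc}). This shows that it is a disc and orients it. All its incidence numbers then come from a single identity between determinants (Theorem~\ref{main}). We need no filtration and no prior knowledge of associahedra. That they are discs, and the formula for their boundary, come out as the case with no corks.

For trees without corks these coordinates are well known. They are the Cartesian trees of \cite{Vui80}, and Ching uses them in \cite[Example~4.8]{Chi05}. They give the normal fan of Loday's associahedron \cite{Lod04}, and the first step of Proposition~\ref{disc} is a variant of the usual argument for such nested fans \cite[\S5]{Zel06}. Recording signs in exterior powers is also standard \cite{GK94,MS06}, and the material in Section~\ref{trees} goes back to \cite{BV73}. What we add is the treatment of corks as further coordinates of the same kind, and the resulting proof.

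\section{Operads}

Operads are non-symmetric and may have operations of arity $0$. We write $\circ_i$ for the composition laws and $u$ for the unit. DG-operads are taken over a commutative ring $\Bbbk$, with the Koszul sign rule, so that
$$d(a\circ_i b)=d(a)\circ_i b+(-1)^{|a|}a\circ_i d(b).$$
A \emph{monomial} in a set of operations is an element of the free operad of sets that they generate. Monomials index a basis of the free graded operad.

Spaces are compactly generated, hence products of quotient maps are quotient maps. Products of cells carry the product orientation, and boundaries are oriented with the outward normal first. When a topological operad consists of CW-complexes, $u$ is a vertex and the $\circ_i$ are cellular, its cellular chains form a DG-operad, denoted by $C_*(-,\Bbbk)$.

We recognize CW-structures by the standard criterion \cite[Proposition~A.2]{Hat02}. Let $X$ be a Hausdorff space and let $f_\alpha\colon D_\alpha\to X$ be maps from closed discs. They are the characteristic maps of a CW-structure on $X$ provided that:
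\begin{itemize}
\item[(C1)] they are injective on the interiors, and the images of the interiors, called cells, partition $X$;
\item[(C2)] each $f_\alpha(\partial D_\alpha)$ lies in finitely many cells of dimension less than $\dim D_\alpha$;
\item[(C3)] $\coprod_\alpha D_\alpha\to X$ is a quotient map.
\end{itemize}

\section{Trees}\label{trees}

Our trees are finite and planar, with a root edge at the bottom and $n\geq0$ leaf edges at the top. These edges are \emph{outer}, and their free ends do not count as vertices. The remaining edges are \emph{inner}. The \emph{arity} of a vertex is the number of edges directly above it. A vertex of arity $0$ is a \emph{cork}, and a tree is \emph{binary} if all its vertices have arity $0$ or $2$. The trivial tree $|$ has one edge and no vertices.

A \emph{metric tree} has a length in $[0,1]$ on each inner edge. By convention, outer edges have length $1$. The length of a cork is that of the edge below it. The metric trees of shape $T$ form a cube $H_T$. The \emph{unital associahedron} $K^u_n$ is the quotient of $\coprod_T H_T$, where $T$ runs over the trees with $n$ leaves, by two moves:
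\begin{itemize}
\item[(M1)] Contract an inner edge of length $0$.
\item[(M2)] Erase a unary vertex, merging its two edges into one which has the larger of their lengths.
\end{itemize}
A metric tree is \emph{reduced} if neither move applies to it. The \emph{grafting} $T\circ_iT'$ identifies the root edge of $T'$ with the $i^{\text{th}}$ leaf edge of $T$, keeping all lengths.

\begin{prop}\label{normal}
Every point of $K^u_n$ has exactly one reduced representative. The spaces $K^u_n$ are Hausdorff and contractible, and grafting makes them a topological operad $\uA$ with unit $u=|$.
\end{prop}

\begin{proof}
Given a metric tree, contract all edges of length $0$, and then erase all unary vertices. The outcome is reduced, and a previous move (M1) does not affect it. Neither does a previous move (M2). Indeed, if one of the two edges at the erased vertex has length $0$, the move is the same as contracting that edge. Otherwise the vertex is still unary after the first step, and would have been erased in the second. This proves the first claim.

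Consider the cubes of the trees without unary vertices. By (M2), any other cube maps continuously to one of these. A face of one of these on which a length vanishes is mapped by the moves, through projections and maxima, to another one of lower dimension. By the first claim, $K^u_n$ is thus the cell complex obtained by attaching these cubes along those faces, in order of dimension. In particular it is Hausdorff.

Multiplying all inner lengths by $\lambda\in[0,1]$ commutes with the moves, and contracts $K^u_n$ to the class of the tree with one vertex. Finally, grafting changes no length, so a move in $T$ or in $T'$ is a move in $T\circ_iT'$. Hence grafting descends to the quotients, and the operad axioms hold because they hold for trees.
\end{proof}

\begin{rem}\label{binary}
This is the operad of \cite[\S4]{MT14}. There only binary trees are used, subject to two types of relations. The first, (R1), is a rotation at an edge of length $0$ joining two binary vertices. The second, (R2), deletes a cork of length $0$ and erases the vertex below it as in (M2). It is divided into eight cases according to the position of the cork. Both follow from our moves, so that quotient maps continuously to $K^u_n$, compatibly with grafting.

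This map is injective. Using (R2) we can remove all corks of length $0$ from a binary metric tree, and then (M1) suffices to reduce it. Two such trees with the same reduced form differ by the choice of a bracketing at each vertex, so they are linked by rotations (R1). The map is surjective with continuous inverse because, for any $T$, erasing unary vertices and splitting those of arity $>2$ by edges of length $0$ sends $H_T$ continuously to the cube of a binary tree.
\end{rem}

\section{Heights}

A \emph{word} is a finite sequence of letters $x$ and $c$, other than the empty sequence and the single letter $x$. The letters $c$ are also called corks. The \emph{sites} of a word $w$ are its corks and the \emph{gaps} between consecutive letters. If $w$ has $n$ letters $x$ and $m$ corks, we say that it has arity $n$ and degree
$$|w|=n+2m-2.$$
It then has $|w|+1\geq1$ sites, which lie in a row from left to right.

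A \emph{block} of $w$ is a proper interval $v$ of letters of $w$ which is itself a word. Replacing it by a single letter $x$ gives a word $w/v$, and
\begin{equation}\label{split}
\{\text{sites of }w\}=\{\text{sites of }w/v\}\sqcup\{\text{sites of }v\}.
\end{equation}
A set of blocks is \emph{nested} if any two of its members are disjoint or comparable.

A non-trivial tree without unary vertices \emph{spells} a word: read $x$ for each leaf and $c$ for each cork. We identify each inner edge with the block of letters above it. The trees spelling $w$ thereby become the nested sets which contain all one-letter blocks. The binary ones are the maximal nested sets, and have $|w|$ inner edges. Let
$$D_w=\bigl\{\ell\colon\{\text{blocks of }w\}\to[0,1]\ \big|\ \text{the support of $\ell$ is nested}\bigr\}.$$
This is the union of the cubes $H_T$ of the binary trees spelling $w$. A point $\ell\in D_w$ defines a metric tree, whose inner edges are the one-letter blocks and the members of the support of $\ell$. Taking its class gives a map
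$$f_w\colon D_w\To K^u_n,$$
which is continuous since, by (M1), it is the canonical map on each $H_T$.

Let $\R^w$ be the space of real functions on the sites of $w$. If $v$ is a block or $v=w$, let $e_v\in\R^w$ be the characteristic function of the sites of $v$. The \emph{height function} of $\ell$ is
$$h(\ell)=\sum_v\ell_v\,e_v,$$
see Figure~\ref{fig}. We consider it up to constants, i.e.\ in the vector space $V_w=\R^w/\R e_w$, which has dimension $|w|$.

\begin{figure}[ht]
\begin{tikzpicture}[x=8mm,y=7mm]
\coordinate (r) at (5,0);
\coordinate (a) at (1,1);
\coordinate (b) at (3,2);
\coordinate (c1) at (2,3);
\coordinate (c2) at (6,1.6);
\draw (5,-0.6)--(r)--node[below]{$\ell_1$}(a)--(0,3.7);
\draw (a)--node[below right]{$\ell_2$}(b)--(4,3.7);
\draw (b)--node[below left]{$\ell_3$}(c1);
\draw (r)--node[right]{$\ell_4$}(c2);
\foreach \vtx in {r,a,b,c1,c2} \fill (\vtx) circle (1.7pt);
\foreach \pos/\ltr in {0/x,2/c,4/x,6/c} \node at (\pos,4.1) {$\ltr$};
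\end{tikzpicture}
\caption{A metric tree spelling $xcxc$. From left to right, the five sites have heights $\ell_1$, $\ell_1+\ell_2+\ell_3$, $\ell_1+\ell_2$, $0$ and $\ell_4$.}
\label{fig}
\end{figure}

\begin{prop}\label{disc}
The map $h$ embeds $D_w$ in $V_w$ as a closed disc of dimension $|w|$. Its interior consists of the points $\ell$ such that $\ell_v<1$ for all blocks and $\ell_v>0$ for all one-letter blocks.
\end{prop}

\begin{proof}
If $|w|=0$ then $D_w$ and $V_w$ are points, so let $|w|>0$. Let $\Gamma\subset V_w$ be the convex cone of functions for which each cork is at least as high as the gaps next to it. It contains every $e_v$. Define $\widetilde D_w$ like $D_w$, but with lengths in $[0,\infty)$. We first show that $h\colon\widetilde D_w\to\Gamma$ is a bijection.

Represent a point of $\Gamma$ by a function $g$ with minimum $0$. Call \emph{run} a maximal set of consecutive sites on which $g>0$. A cork next to a positive gap is positive, so runs are delimited by gaps or by the ends of $w$. Hence they are the sets of sites of some disjoint blocks. On each run, subtract from $g$ its minimum there. This gives a function of the same kind with smaller support, and we repeat until we reach $0$. The blocks found at each stage lie inside those found before, so we have written $g=h(\ell)$ with $\ell\in\widetilde D_w$.

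Conversely, let $\ell\in\widetilde D_w$ have support $N$. Each $v\in N\cup\{w\}$ has a site in no smaller member of $N$: if there are smaller members, take a gap of $v$ bordering a maximal one. Therefore $h(\ell)$ has minimum $0$, its runs are the maximal members $v$ of $N$, and its minimum on such a run is $\ell_v$. So the previous procedure recovers $\ell$ from $h(\ell)$, and $h$ is bijective. It is a homeomorphism, because $\widetilde D_w$ is a finite union of closed orthants and $h$ is linear and injective on each.

The members of $N$ strictly containing a given cork $v$ form a chain, so one of the gaps next to $v$ lies in all of them. Any block containing a gap next to $v$ strictly contains $v$. Thus $\ell_v$ is the height of $v$ minus the greatest height of a neighbouring gap. It follows that the interior of $\Gamma$ is the non-empty set where all corks have positive length.

The function $\nu(h(\ell))=\max_v\ell_v$ on $\Gamma$ is continuous, positively homogeneous and vanishes only at $0$, and $h(D_w)=\{\nu\leq1\}$. Rescaling along rays identifies this set with the intersection of $\Gamma$ and a Euclidean unit ball. That is a compact convex set with non-empty interior, hence a disc, and its interior corresponds to the interior points of $\Gamma$ with $\nu<1$.
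\end{proof}

We now orient these discs. Let $\Omega_w\in\Lambda^{|w|+1}\R^w$ be the exterior product of the standard basis vectors, listing first the gaps from left to right and then the corks from right to left. A basis $\xi_1,\dots,\xi_{|w|}$ of $V_w$ is declared positive if $e_w\wedge\xi_1\wedge\dots\wedge\xi_{|w|}$ is a positive multiple of $\Omega_w$. If $|w|=0$ then $e_w=\Omega_w$, and the point $D_w$ is positive. For a binary tree $T$ spelling $w$, with inner edges $v_1,\dots,v_{|w|}$, we have
\begin{equation}\label{delta}
e_w\wedge e_{v_1}\wedge\dots\wedge e_{v_{|w|}}=\delta\,\Omega_w,
\end{equation}
where $\delta\neq0$ since $h$ is injective on $H_T$. The coordinates $(\ell_{v_1},\dots,\ell_{v_{|w|}})$ on $H_T\subset D_w$ are positively oriented if and only if $\delta>0$.

\section{Cells of unital associahedra}

Let $\tau$ be a monomial of arity $n$ in the set of words, with factors $w_1,\dots,w_k$. Composing the maps $f_{w_j}$ as prescribed by $\tau$ we obtain a map from a disc
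$$f_\tau\colon D_{w_1}\times\dots\times D_{w_k}\To K^u_n.$$
For $k=0$ this is the inclusion of the point $u$.

\begin{prop}\label{cells}
The $f_\tau$ are the characteristic maps of a CW-structure on $K^u_n$. The composition laws are cellular, and $C_*(\uA,\Bbbk)$ is free as a graded operad on the classes $[D_w]$ of the oriented cells $f_w$.
\end{prop}

\begin{proof}
By Proposition~\ref{disc}, the interior of $D_w$ is the set of reduced trees spelling $w$ whose inner edges are all shorter than $1$. Composites of such trees are reduced. Each non-trivial reduced tree is such a composite in exactly one way, found by cutting it at its inner edges of length $1$. Hence (C1) follows from Proposition~\ref{normal}. By construction, the cells of $\tau$ and $\tau'$ compose to the cell of $\tau\circ_i\tau'$, whose characteristic map is $f_\tau\circ_if_{\tau'}$ up to the order of the factors.

For $\ell\in\partial D_w$ there are two possibilities.
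\begin{itemize}
\item[(a)] All corks have positive length. Then the tree of $\ell$ is reduced and has $k\geq1$ inner edges of length $1$. Cutting at them distributes the $|w|+1$ sites among $k+1$ words, by \eqref{split}. So $f_w(\ell)$ lies in a cell of dimension $|w|-k$.
\item[(b)] Some cork has length $0$. Remove it by (M1), followed by (M2) if the vertex below becomes unary. If $w$ is $xc$ or $cx$ we get $f_w(\ell)=u$. Otherwise $f_w(\ell)\in f_{w'}(D_{w'})$, where $w'$ is $w$ with that cork deleted and $|w'|=|w|-2$.
\end{itemize}
Only finitely many cells arise in (a), so (C2) holds for $f_w$ by induction on $|w|$. It then holds for every $f_\tau$, as cells compose to cells and dimensions add. Condition (C3) holds because, on erasing unary vertices, each $H_T\to K^u_n$ either factors continuously through some $f_w$ or is constant at $u$.

Since cells are indexed by monomials and compose as monomials do, the last two claims follow.
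\end{proof}

\begin{rem}\label{same}
These are the cells of \cite[\S4]{MT14}. Let $w\neq c$ have $n$ letters $x$ and $m$ corks, at the set of positions $S$. A one-letter block is nested with any block, so $D_w=K_{n+m}\times[0,1]^m$, where $K_{n+m}=D_{x\cdots x}$ is the cubical associahedron. The map $f_w$ is the one denoted there by $\bar f_S$. If in \eqref{delta} we list the one-letter blocks last, from right to left, then the cork components of all other factors drop out. Hence our orientation is the product orientation with the $m$ coordinates of the cube reversed, that is,
$$[D_w]=(-1)^{m(m-1)/2}[\bar f_S].$$
\end{rem}

\section{Cellular chains}

As a graded operad, $\mathtt O$ is free on one operation $\mu_w$ for each word $w$, with the arity and degree of $w$. It is written $\mu^S_{n+m}$ in \cite[\S5]{MT14}. Given a block $v$ of $w$, suppose that
\begin{itemize}
\item $w/v$ has $p$ letters $x$ and $s$ corks,
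\item $v$ has $q$ letters $x$ and $t$ corks,
\item there are $i-1$ letters $x$ and $r-1$ corks to the left of $v$,
\end{itemize}
and set
$$\eps(w,v)=(-1)^{(q+t)p+(q+t-1)(i+r-1)+t(r-1)}.$$
The differential of $\mathtt O$ is the derivation given by
\begin{equation}\label{diff}
d(\mu_w)=\sum_{v\text{ block of }w}\eps(w,v)\,\mu_{w/v}\circ_i\mu_v\;-\;
\begin{cases}u&\text{if $w$ is $xc$ or $cx$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For instance, $d(\mu_{xc})=\mu_{xx}\circ_2\mu_c-u$. The algebras over $\mathtt O$ are the homotopy unital $A_\infty$-algebras of \cite{FOOO09}, see \cite[1.11]{Lyu11} and \cite{HM12}.

By Remarks~\ref{binary} and~\ref{same}, the following is precisely the main theorem of \cite{MT14}.

\begin{thm}[Muro--Tonks]\label{main}
For any commutative ring $\Bbbk$, the assignment $\mu_w\mapsto[D_w]$ defines an isomorphism of DG-operads
$$\mathtt O\stackrel{\cong}{\To}C_*(\uA,\Bbbk).$$
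\end{thm}

\begin{proof}
It is an isomorphism of graded operads by Proposition~\ref{cells}. We must show that the cellular boundary of $[D_w]$ is given by \eqref{diff}. Both sides vanish if $|w|=0$, so let $|w|>0$.

By (a) and (b) in the proof of Proposition~\ref{cells}, a point $\ell\in\partial D_w$ lands in a cell of dimension $|w|-1$ only if all corks have positive length and $\ell_v=1$ for exactly one block $v$. The sole exception is the point of $D_{xc}$ or $D_{cx}$ which goes to $u$. For each block $v$, the points just described map bijectively to the cell of the monomial $(w/v)\circ_iv$, and different blocks give different cells. The coefficient of $[D_{w/v}]\circ_i[D_v]$ in $d[D_w]$ can therefore be computed as a local degree at one point.

Choose a binary tree $T$ spelling $w$ which has $v$ as an inner edge, and a point of $H_T$ with $\ell_v=1$ and all other lengths in $(0,1)$. The cube $H_T$ is a neighbourhood of this point in $D_w$. Cutting $T$ at $v$ gives binary trees $T'$ and $T''$ spelling $w/v$ and $v$. List the inner edges of $T$ as
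$$v,\quad a_1,\dots,a_k,\quad b_1,\dots,b_j,$$
where the $a$'s correspond to the inner edges $\bar a_1,\dots,\bar a_k$ of $T'$, the $b$'s are the inner edges of $T''$, and $k=|w/v|$. Let $\delta$, $\delta'$ and $\delta''$ be the numbers \eqref{delta} for $T$, $T'$ and $T''$ with these orderings. The face $\ell_v=1$ of $H_T$ is $H_{T'}\times H_{T''}$, and $f_w$ restricts on it to $f_{w/v}\circ_if_v$. Since $\ell_v$ is the first coordinate and increases outwards, the local degree is the sign of $\delta\delta'\delta''$.

By \eqref{split} we have $\R^w=\R^{w/v}\oplus\R^v$. Here $e_w=e_{w/v}+e_v$, and for $a=a_1,\dots,a_k$ the vector $e_a$ is either $e_{\bar a}$ or $e_{\bar a}+e_v$. Therefore
\begin{align*}
\delta\,\Omega_w&=e_w\wedge e_v\wedge e_{a_1}\wedge\dots\wedge e_{a_k}\wedge e_{b_1}\wedge\dots\wedge e_{b_j}\\
&=(-1)^k\,(e_{w/v}\wedge e_{\bar a_1}\wedge\dots\wedge e_{\bar a_k})\wedge(e_v\wedge e_{b_1}\wedge\dots\wedge e_{b_j})\\
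&=(-1)^k\,\delta'\delta''\;\Omega_{w/v}\wedge\Omega_v.
\end{align*}
To reorder $\Omega_{w/v}\wedge\Omega_v$ into $\Omega_w$, the $q+t-1$ gaps of $v$ must cross the $s$ corks of $w/v$ and the $p+s-(i+r-1)$ gaps to the right of $v$. The $t$ corks of $v$ must cross the $r-1$ corks to the left of $v$. As $k=p+2s-2$, the sign of $\delta\delta'\delta''$ is
$$(-1)^{p+(q+t-1)(p+i+r-1)+t(r-1)}=\eps(w,v).$$

Finally, if $w$ is $xc$ or $cx$ then $D_w$ is an interval. One endpoint has coefficient $\eps(w,c)=1$, so the other one, which goes to $u$, has coefficient $-1$.
\end{proof}

The proof does not assume that $d^2=0$ in $\mathtt O$, so it establishes this too. As in \cite{MT14}, the theorem has a homotopical consequence. We use the model structure on DG-operads whose weak equivalences and fibrations are the aritywise quasi-isomorphisms and surjections \cite{Lyu11,Mur11}.

\begin{cor}
Over any commutative ring, $\mathtt O$ is a cofibrant resolution of the operad of unital associative algebras.
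\end{cor}

\begin{proof}
That operad consists of the cellular chains on a point in each arity. Collapsing each $K^u_n$ to a point thus induces a surjection from $\mathtt O$ onto it, which is a quasi-isomorphism by Proposition~\ref{normal}. Moreover, $d(\mu_w)$ only involves generators of lower degree. So $\mathtt O$ is built by freely adjoining generators, degree by degree, to kill cycles, and hence it is cofibrant.
\end{proof}

An algebraic approach to this corollary can be found in \cite[1.11]{Lyu11}.

\end{document}
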